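\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\op[1]{\textnormal{\textsc{#1}}}
\newcommand\partially[1]{\textnormal{\textsf{Partial-Retro}}(#1)}
\newcommand\Insert[1]{\op{Insert}_{#1}}
\newcommand\ADT{\mathcal{A}}
\newcommand\DS{\mathcal{D}}
\newcommand\defn[1]{\textbf{\textit{\boldmath #1}}}

\title{Lower Bounds on Retroactive Data Structures\\ from Self-Reference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chung, Demaine, Hendrickson, and Lynch showed, under any one of three fine-grained conjectures, that making a data structure partially retroactive can slow its operations down by a factor of $m^{1-o(1)}$, where $m$ is the number of operations. We give a short proof that needs no conjecture. The data structure is an interpreter: a fast retroactive interpreter would let a program look up its own output and then output the opposite. This argument applies to deterministic word-RAM data structures with worst-case or amortized bounds. The original theorem also covers randomized implementations and amortization at a single fixed size. We recover both features, under the original conjectures and with the original parameters, using one reduction in place of three.
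\end{abstract}

\section{Introduction}

Stories about time travel have a standard difficulty: a traveler who learns what she is going to do can do something else. This paper turns that difficulty into a lower bound.

The data-structural form of time travel is \defn{partial retroactivity} \cite{DIL}, in which one may edit the list of past updates and then query the resulting present. One can always support this by \defn{rollback}: undo the later updates, make the edit, and redo them. With $m$ updates, rollback costs a factor of $O(m)$. Suppose there were a much faster general method. A program could then plant a copy of itself in the past, read off what the copy has output by the present, and still have time to contradict it.

\subsection{Our Results}

Chung, Demaine, Hendrickson, and Lynch \cite{CDHL} proved that rollback is nearly optimal. Their theorem assumes a conjecture about CircuitSAT, Online $(\min,+)$ Product, or 3SUM. It gives a problem with a data structure of size $n$ and operation time $O(T(n,m))$, every partially retroactive version of which needs $T(n,m)\cdot m^{1-o(1)}$ time per operation. We give two short arguments.
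\begin{enumerate}
\item Theorem~\ref{thm:self} proves this conclusion \emph{unconditionally} for deterministic data structures, with a gap of $m/\log^{O(1)}m$. It applies to worst-case bounds, and to amortized bounds in which each operation is charged according to the size reached so far.
\item Theorem~\ref{thm:conj} supplies the two refinements in \cite{CDHL} that the first argument does not reach. The implementation may be randomized, if the conjecture is assumed for randomized algorithms, and every operation may be charged according to the final size. This theorem uses any one of the three conjectures and has the same parameters as \cite{CDHL}.
\end{enumerate}
Both proofs are self-contained, and neither depends on the other.

\subsection{Related Work}

Demaine, Iacono, and Langerman \cite{DIL} introduced retroactivity and rollback, and proved a matching $\Omega(m)$ lower bound in algebraic models of computation. Chen et al.~\cite{Chen} used the three conjectures to separate partial from full retroactivity. Chung et al.~\cite{CDHL} adapted those constructions, giving a separate problem, implementation, and reduction for each conjecture. Theirs is the closest work to ours, and the only earlier proof of the word-RAM bound that we know.

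There is now more reason to avoid the conjectures. Alman and Vassilevska Williams \cite{AV} refuted the 3SUM and APSP conjectures, and a refutation of the Exponential Time Hypothesis has been announced (see \cite{DL}). The other two conjectures of \cite{CDHL} are weaker than the Strong Exponential Time Hypothesis and the APSP conjecture, so they do not automatically fall with them. In particular, the Online $(\min,+)$ conjecture follows from the OMv conjecture \cite{HKNS}, which \cite{AV} leaves unaffected. We include the now vacuous 3SUM case because its reduction takes only a few lines.

Unconditional bounds for dynamic problems are usually proved in the cell-probe model, where the known bounds are polylogarithmic; see \cite{Ko}. Theorem~\ref{thm:self} is not a cell-probe bound. It counts computation as well as memory accesses.

\subsection{Techniques}

The reductions of \cite{CDHL} build a long timeline and then repeatedly insert an update near its start, query, and delete that update. We keep this pattern and make two changes.
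\begin{enumerate}
\item We build the timeline while the data structure is empty, when operations must be cheap. One insertion at the start then makes every later operation expensive, so a \emph{single} retroactive change performs an arbitrary long computation. Diagonalization shows that this cannot always be sped up.

The diagonalization is the one behind the time hierarchy theorems of Hartmanis and Stearns \cite{HS} and Cook and Reckhow \cite{CR}; Lloyd \cite{Lloyd} reads it as a limit on self-prediction. Starting from an instance that is cheap to set up, and reaching a hard one in few changes, is the idea behind the relative lower bounds of Berman, Paull, and Ryder \cite{BPR}.

\item For the conditional bounds, we let a query return the whole state, which can be fed back into the past. The timeline then runs the main loop of the textbook algorithm for each problem, with no splitting of the instance. Our $(\min,+)$ case is essentially that of \cite{CDHL}.
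\end{enumerate}

\subsection{Outline}

Section~\ref{sec:defs} gives the definitions. Section~\ref{sec:self} proves the unconditional bound, and Section~\ref{sec:conj} proves the two refinements.

\section{Definitions}\label{sec:defs}

As in \cite{CDHL}, an \defn{abstract data type (ADT)} has updates and queries, and specifies the answer to a query as a partial function of the preceding updates. An \defn{implementation} must return this answer whenever it is defined.

Implementations are finite programs for the word RAM, starting from empty memory. The instruction set is fixed, and each instruction on $w$-bit words is computable with $w^{O(1)}$ bit operations. An implementation must work whenever $w$ is at least a large enough constant times $\log(n+m)$. We write $\log x$ for $\max\{1,\lceil\log_2x\rceil\}$.

\subsection{Retroactivity}

\begin{definition}[Partially retroactive \cite{DIL,CDHL}]
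For an ADT $\ADT$, the ADT $\partially{\ADT}$ maintains a list of updates of $\ADT$, called the \defn{timeline}. The call $\Insert{u}(j,x)$ inserts the update $u(x)$ at position $j$, and $\op{Delete}(j)$ removes the update at position $j$. A query is answered as $\ADT$ would answer it after the whole timeline.
\end{definition}

Fix an ordinary implementation of $\ADT$ that takes $O(T(n))$ time per operation, where the \defn{size} $n$ is the number of words it has allocated. (Our bounds $T$ will not depend on $m$.)

\begin{definition}[Overhead]
The \defn{price} of a call to $\partially{\ADT}$ is $T(n)$, where $n$ is the largest size that the ordinary implementation reaches on any timeline so far, including the one this call produces. An implementation of $\partially{\ADT}$ has \defn{overhead} $g$ if its time on every sequence of $m$ calls is $O(g(m))$ times their total price.
\end{definition}

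A bound of $O(T(n)\cdot g(m))$ per operation with $g$ nondecreasing, whether worst-case or amortized, implies overhead $g$. Rollback has overhead $m$.

\subsection{Complexity Assumptions}

These are the conjectures of \cite{Chen,CDHL}. They are used only in Section~\ref{sec:conj}. All integers have $O(\log N)$ bits.

\begin{conjecture}[CircuitSAT]\label{conj:sat}
Deciding whether a circuit with $N$ inputs and size $2^{o(N)}$ is satisfiable takes $2^{N-o(N)}$ time.
\end{conjecture}

\begin{conjecture}[Online $(\min,+)$ Product]\label{conj:minplus}
Let an $N\times N$ integer matrix $A$ be given, followed by $N$ integer vectors. Reporting the vector $(\min_\ell(A_{j,\ell}+v_\ell))_{j=1}^N$ for each vector $v$, before seeing the next one, takes $N^{3-o(1)}$ total time.
\end{conjecture}

\begin{conjecture}[3SUM]\label{conj:3sum}
Given sets $A,B,C$ of $N$ integers each, deciding whether $a+b+c=0$ for some $a\in A$, $b\in B$, $c\in C$ takes $N^{2-o(1)}$ time.
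\end{conjecture}

\section{Lower Bound from Self-Reference}\label{sec:self}

Let $\langle P\rangle$ be the binary text of a deterministic word-RAM program $P$ with one output bit. The text declares a constant $c$ in unary, and on a $k$-bit input $P$ runs with words of $c\log k$ bits. The ADT \defn{Interpreter} has three operations:
\begin{itemize}
\item $\op{load}(x)$: given a $k$-bit string $x=\langle P\rangle10\cdots0$ with $|\langle P\rangle|\le\log k$, prepare to run $P$ on input $x$.
\item $\op{step}()$: execute the next $k$ instructions of $P$, stopping early if it halts. If nothing is loaded, do nothing.
\item $\op{query}()$: return the output of $P$ if it has halted, and ``none'' otherwise.
\end{itemize}
A \op{load} may occur only as the first update, and at most $k$ steps may follow it. Otherwise the answers are undefined.

\begin{lemma}\label{lem:easy}
For some constant $d$, Interpreter has an implementation with operation time $O(T(n))$, where $T(n)=\sqrt n\log^dn$. Its size $n$ is $O(1)$ if nothing is loaded, and $\Theta(k^2\log k)$ otherwise.
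\end{lemma}

\begin{proof}
The program executes at most $k^2$ instructions, so it uses $O(k^2)$ cells, each of at most $\log^2k$ bits. Keep these cells in a balanced search tree keyed by address, in a block of $\Theta(k^2\log k)$ words that \op{load} reserves but does not initialize. Storing one input bit or simulating one instruction takes $\log^{O(1)}k$ time, with constants independent of $P$. Thus \op{load} and \op{step} take $k\log^{O(1)}k$ time. A query, or a step with nothing loaded, takes $O(1)$ time.
\end{proof}

\begin{theorem}\label{thm:self}
Let $\DS$ be any deterministic implementation of $\partially{\text{Interpreter}}$. For every large enough $m$, there is a sequence of $m$ calls of total price $m\log^{O(1)}m$ on which $\DS$ takes $\Omega(m^2)$ time. Hence the overhead of $\DS$ is at least $m/\log^{O(1)}m=m^{1-o(1)}$.
\end{theorem}

\begin{proof}
Let $P$ be the program that, on a $k$-bit input $x$, makes the following calls to a fresh copy of $\DS$:
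\begin{enumerate}
\item $\Insert{\op{step}}(1)$, repeated $k$ times.
\item $\Insert{\op{load}}(1,x)$.
\item $\op{query}()$. If the answer is $0$, then $P$ outputs $1$; otherwise $P$ outputs $0$.
\end{enumerate}
Let $P$ declare a word size large enough for $\DS$ on these calls. Put $k=m-2$, which we may assume satisfies $\log k\ge|\langle P\rangle|$, and run $P$ on the $k$-bit string $x=\langle P\rangle10\cdots0$.

At the time of the query, the timeline is $\op{load}(x)$ followed by $k$ steps. So if $P$ halts on $x$ within $k^2$ instructions with output $b$, the query returns $b$, and $P$ outputs $1-b$. This is a contradiction, so $P$ executes more than $k^2$ instructions. But $P$ executes only $O(k+t)$ instructions, where $t$ is the time taken by $\DS$. Therefore $t=\Omega(k^2)$.

By Lemma~\ref{lem:easy}, the first $k$ calls have price $O(1)$ each, and the last two have price $k\log^{O(1)}k$ each.
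\end{proof}

In particular, some call in this sequence takes $T(n)\cdot m^{1-o(1)}$ time, whereas the ordinary data structure takes $O(T(n))$. This is the gap claimed in \cite{CDHL}.

\begin{remark}
Allowing any polynomial time for calls on the empty structure does not help. Suppose that inserting $s$ steps takes $O(s^a)$ total time, for an integer $a\ge1$. Let $P$ insert only $s=\lfloor k^{1/a}\rfloor$ steps, which takes $O(k)$ time. The same contradiction shows that $P$ executes more than $sk$ instructions. So one of the last two calls takes $\Omega(sk)=T(n)\cdot m^{1-o(1)}$ time, where now $m=s+2$.
\end{remark}

\section{Lower Bound from Any of the Three Conjectures}\label{sec:conj}

Fix a function $f(x,y)$ that takes a list $x$ of $k$ words and a list $y$ of at most $k$ words, and returns a list of $k$ words in deterministic $O(k)$ time and space. The ADT \defn{$f$-Register} has three operations:
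\begin{itemize}
\item $\op{load}(x)$: put $x$ in the register, which is initially empty.
\item $\op{step}(y)$: replace the contents $x$ by $f(x,y)$. If the register is empty, do nothing.
\item $\op{query}()$: return the contents.
\end{itemize}
The direct implementation has size $O(k)$ and takes $O(k)$ time per operation.

\begin{theorem}\label{thm:conj}
Assume any one of Conjectures~\ref{conj:sat}--\ref{conj:3sum}. Then there is an $f$ such that every implementation $\DS$ of $\partially{f\text{-Register}}$ needs $k\cdot m^{2-o(1)}$ total time on sequences of $4m$ calls, with $k$ and $m$ as below. This includes randomized implementations if the conjecture includes randomized algorithms.
\end{theorem}

\begin{proof}
First insert $\op{step}(y_1),\dots,\op{step}(y_m)$ in this order. From then on, the three calls
\[
\Insert{\op{load}}(1,x),\qquad \op{query}(),\qquad \op{Delete}(1)
\]
return the result of applying all $m$ steps to $x$, and restore the timeline. Call this a \defn{round}. Each problem is solved in $m$ rounds, by taking $f$ to be the body of its textbook loop.
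\begin{itemize}
\item \emph{CircuitSAT}: $m=2^{\lceil N/2\rceil}$ and $k=2^{o(N)}$. The register holds the circuit, a counter modulo $2^N$, and a flag. The function $f$ raises the flag if the counter is a satisfying assignment, and increments the counter.
\item \emph{3SUM}: $m=\lceil\sqrt N\rceil$ and $k=\Theta(N)$. The register holds the sorted lists $A,B,C$, a counter $i$ modulo $N$, and a flag. The function $f$ raises the flag if $a_i+b+c=0$ for some $b\in B$ and $c\in C$, which it tests by scanning $B$ upward and $C$ downward, and increments $i$.
\item \emph{Online $(\min,+)$ Product}: $m=N$ and $k=\Theta(N)$, and $y_j$ is row $j$ of $A$. The register holds a vector $v$, an output vector, and a counter $j$. The function $f$ writes $\min_\ell(y_\ell+v_\ell)$ into output entry $j$, and increments $j$.
\end{itemize}
In the first two cases the $y_j$ are empty. We start with the flag lowered, and each round loads what the previous round returned. The $m^2$ steps try every counter value, so the final flag is the answer. In the third case, each round loads the next vector with $j=1$ and returns its product.

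In all three cases the conjectured time is $k\cdot m^{2-o(1)}$, and the work outside $\DS$, including sorting, is $O(km)$. So the $4m$ calls must take $k\cdot m^{2-o(1)}$ time.

If $\DS$ answers each query correctly with probability at least $2/3$, take the majority answer of $O(\log m)$ independent copies. While the answers are correct, the calls depend only on the instance. A union bound therefore makes all $m$ answers correct with high probability, at the cost of a factor $O(\log m)$. An expected time bound is handled by Markov's inequality.
\end{proof}

Here every call is charged the full $O(k)$, and the amortized gap is again $m^{1-o(1)}$. The three cases give, respectively, $2^{N/2-o(N)}$, $N^{3/2-o(1)}$, and $N^{2-o(1)}$ amortized time per call, which are the bounds of \cite{CDHL}.

\section{Conclusion}

For deterministic data structures, rollback is optimal up to a polylogarithmic factor, whatever becomes of the fine-grained conjectures. We do not know how to remove the conjectures from the two refinements in Theorem~\ref{thm:conj}. A deterministic interpreter cannot run a randomized $\DS$, and an implementation that is charged at the final size from the start can afford long preprocessing. It would also be interesting to prove an unconditional bound for a problem that does not interpret programs.

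\begin{thebibliography}{99}

\bibitem{AV}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem{BPR}
A.~M. Berman, M.~C. Paull, and B.~G. Ryder.
Proving relative lower bounds for incremental algorithms.
\emph{Acta Informatica}, 27:665--683, 1990.

\bibitem{Chen}
L.~Chen, E.~D. Demaine, Y.~Gu, V.~Vassilevska Williams, Y.~Xu, and Y.~Yu.
Nearly optimal separation between partially and fully retroactive data structures.
In \emph{SWAT 2018}, article 33. arXiv:1804.06932.

\bibitem{CDHL}
L.~Chung, E.~D. Demaine, D.~Hendrickson, and J.~Lynch.
Lower bounds on retroactive data structures.
In \emph{ISAAC 2022}, article 32. arXiv:2211.14664.

\bibitem{CR}
S.~A. Cook and R.~A. Reckhow.
Time bounded random access machines.
\emph{Journal of Computer and System Sciences}, 7(4):354--375, 1973.

\bibitem{DIL}
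E.~D. Demaine, J.~Iacono, and S.~Langerman.
Retroactive data structures.
\emph{ACM Transactions on Algorithms}, 3(2), article 13, 2007.

\bibitem{DL}
F.~Dias and Y.~Lima.
Limits and constants of OpenAI's claimed ETH refutation.
arXiv:2611.00517, 2026.

\bibitem{HS}
J.~Hartmanis and R.~E. Stearns.
On the computational complexity of algorithms.
\emph{Transactions of the American Mathematical Society}, 117:285--306, 1965.

\bibitem{HKNS}
M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak.
Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture.
In \emph{STOC 2015}. arXiv:1511.06773.

\bibitem{Ko}
Y.~K. Ko.
An $\Omega((\log n/\log\log n)^2)$ cell-probe lower bound for dynamic Boolean data structures.
arXiv:2603.25914, 2026.

\bibitem{Lloyd}
S.~Lloyd.
A Turing test for free will.
arXiv:1310.3225, 2013.

\end{thebibliography}

\end{document}
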